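\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\kL}{\kappa_{\mathrm L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Currents as boundaries and the Abundance conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazi\'c related the Abundance conjecture for minimal klt pairs with $\chi(X,\OO_X)\neq0$ to an approximation property of multiplier ideals, assuming the Minimal Model Program in lower dimensions. We remove the inductive hypothesis and treat all pseudoeffective classes $K_X+\{T\}$, where $T$ is a closed positive current with trivial multiplier ideal and real algebraic class. Such a class has a minimal model if and only if the approximation holds at a linear rate. If it has one, is rational, and $\chi(X,\OO_X)\neq0$, then Nonvanishing holds. It has a good minimal model if and only if its currents have sufficiently many poles at a very general point. The last two results rest on an analogue of the Iitaka fibration for arbitrary pseudoeffective real classes.
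\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a projective klt pair of dimension $n$ with $\Delta$ rational and $K_X+\Delta$ nef. The Abundance conjecture asks whether $K_X+\Delta$ is semiample. Pass to a log resolution $Y$, let $\alpha$ be the class of the corresponding adjoint divisor $K_Y+\Delta_Y$, and let $A$ be ample on $Y$. Lazi\'c \cite[Theorem A]{Laz24} proved semiampleness under three hypotheses: good minimal models exist in dimensions at most $n-1$; either $\kappa(X,K_X+\Delta)\geq0$ or $\chi(X,\OO_X)\neq0$; and there are an effective divisor $D$ and integers $m_\ell\to\infty$ with
\begin{equation}\label{eq:star}
\textstyle\I\big(\ell(\alpha+\frac1{m_\ell}A)\big)_{\min}\subseteq\I(\ell\alpha)_{\min}\otimes\OO(D)\quad\text{for all }\ell\geq1.
\end{equation}

The subject has changed since. Preprints of OpenAI show that currents with minimal singularities of nef klt adjoint divisors have no Lelong numbers \cite{OAIa}. They also prove the Abundance conjecture \cite{OAIb} and its numerical version for $K_X+\Delta+M$, with $M$ rational and nef and $K_X+\Delta$ pseudoeffective \cite{OAIc}.

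In this paper the boundary is a current with arbitrary klt singularities, its class may be irrational, and neither the nefness of the adjoint class nor the pseudoeffectivity of $K_X$ is assumed. In this range minimal models, Nonvanishing and Abundance can each fail. We give exact criteria for the first and the third, and a Nonvanishing theorem. The proofs use neither the theorems of \cite{OAIa,OAIb,OAIc} nor induction on the dimension.

\smallskip
\paragraph{\textbf{Notation.}}
Let $X$ be a complex projective manifold. A class $\alpha\in N^1(X)_\R$ is \emph{adjoint} if $\alpha=\{K_X\}+\{T\}$ for a closed positive $(1,1)$-current $T$ with $\I(T)=\OO_X$. We write $\I(\alpha)_{\min}$ for the multiplier ideal of a current with minimal singularities in $\alpha$, and $\nd(\alpha)$ for the numerical dimension of \cite{BDPP}. The \emph{Lelong dimension} $\kL(\alpha)$ is the largest codimension, at a very general point $x$, of a Lelong upperlevel set $E_c(S)\ni x$, where $c>0$ and $S\in\alpha$ is a closed positive current. It is $0$ if there is no such set.

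\medskip
\noindent{\sc The first main result}

\begin{thmA}\label{thm:A}
Let $\alpha$ be a pseudoeffective adjoint class on a projective manifold $X$. Let $S_{\min}\in\alpha$ be a current with minimal singularities, and let $A$ be an ample $\R$-divisor.
\begin{enumerate}[\normalfont(a)]
\item For each prime divisor $E$ over $X$ we have $\nu(S_{\min},E)=\sigma_E(\alpha)$.
\item The class $\alpha$ has a minimal model if and only if \eqref{eq:star} holds for some $D$ and some sequence $m_\ell=O(\ell)$. In that case $S_{\min}$ has generalised analytic singularities.
\item Assume that the conditions in {\rm(b)} hold and that $\alpha=\{K_X+L\}$ for a $\Q$-divisor $L$. If $\chi(X,\OO_X)\neq0$, then $\kappa(X,K_X+L)\geq0$.
\item The class $\alpha$ has a good minimal model if and only if $\kL(\alpha)=\nd(\alpha)$.
\end{enumerate}
\end{thmA}

Models are understood numerically, see \S\ref{subsec:models}. A nef class is its own minimal model, so (c) gives the following.

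\begin{cor}
Let $X$ be a projective manifold with $\chi(X,\OO_X)\neq0$, for instance a rationally connected one. Let $L$ be a $\Q$-line bundle with a semipositive singular metric $h$ such that $\I(h)=\OO_X$. If $K_X+L$ is nef, then $\kappa(X,K_X+L)\geq0$.
\end{cor}

In Lazi\'c's setting take $T=\Delta_Y$. Then (b) shows that \eqref{eq:star} is automatic, and (c) gives Nonvanishing without the inductive hypothesis. Under that hypothesis, semiampleness follows from (a) and \cite[Theorem 1.5]{GM17}, as in \cite{Laz24}.

The following known examples show the limits of Theorem \ref{thm:A}. If $K_X\equiv0$, then a small multiple of any pseudoeffective class is adjoint.
\begin{itemize}
\item Part (a) fails without $\I(T)=\OO_X$. On the ruled surface of \cite[Example 1.7]{DPS94}, the nef class $\{C\}=\{K_X+3C\}$ contains only one positive current, the curve $C$.
\item The conditions in (b) can fail, namely for the irrational boundary rays of the movable cone of the Calabi--Yau threefold in \cite[\S6]{Ogu14}.
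\item Part (c) fails for irrational nef isotropic classes on K3 surfaces, and for nontorsion $L$ of degree $0$ on an elliptic curve.
\item One cannot conclude semiampleness in (c). Take $L=-2K_X$ on the blowups of $\mathbb P^2$ at nine points studied in \cite{Bru10}.
\end{itemize}

\medskip
\noindent{\sc The second main result}
\medskip

Parts (c) and (d) depend on a statement in which no adjoint structure is needed. We write $\beta\leq\gamma$ if the class $\gamma-\beta$ is pseudoeffective, and say that $\beta$ is \emph{dominated} by $\gamma$ if $\beta\leq C\gamma$ for some $C>0$.

\begin{thmA}\label{thm:B}
Let $\alpha\in N^1(X)_\R$ be any pseudoeffective class on a projective manifold $X$. There exist a birational morphism $\pi\colon Y\to X$ and a fibration $f\colon Y\to Z$ of projective manifolds such that:
\begin{enumerate}[\normalfont(a)]
\item $f^*A_Z\leq\pi^*\alpha$ for an ample $\R$-divisor $A_Z$ on $Z$;
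\item if $x$ is a very general point and $F$ is the fibre through $x$, then $\nu(S,x)=\nu(S,\pi(F))$ for every closed positive current $S\in\alpha$;
\item if $\Gamma\geq0$ is a divisor on $Y$ with $\pi_*\Gamma$ dominated by $\alpha$, then $\kappa(F,\Gamma|_F)=0$ for a very general fibre $F$.
\end{enumerate}
In particular, $\dim Z=\kL(\alpha)$.
\end{thmA}

We call $f$ the \emph{Lelong fibration} of $\alpha$. Thus a pseudoeffective class has a current with a positive Lelong number at a very general point exactly when it dominates a pencil.

Several ideas are borrowed. Theorem \ref{thm:A}(a) adapts the extremal section method of \cite{OAIa}, as presented by Cao and P\u aun \cite[\S3]{CP26}, to real classes and to currents as boundaries; for a K\"ahler counterpart with divisorial boundary see \cite{Ext26}. The use of local volumes in (b) follows Han, Qi and Zhuang \cite{HQZ}. The first half of the proof of (c) is the method of Lazi\'c and Peternell \cite{LP18}, used for nef anticanonical bundles in \cite{LMPTX}. I make no claim for smooth semipositive anticanonical bundles, where to my knowledge Nonvanishing has been announced by OpenAI. The descent to the base follows the pattern of \cite{FM00,GL13}. Fibrations arising from gaps between multiplicities go back to \cite{EKL,HK03,AI20}. The additional ingredient in Theorem \ref{thm:B} is a Wronskian estimate which bounds $\alpha$ from below by a class on the base.

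One question remains. I do not know whether every \emph{rational} pseudoeffective adjoint class satisfies the conditions in (b). A positive answer would remove that hypothesis from (c).

\smallskip
\paragraph{\textbf{On the organisation of the paper.}}
Part \ref{part:prelim} states the results we quote. Part \ref{part:min} proves Theorem \ref{thm:A}(a)(b). Part \ref{part:fib} proves Theorem \ref{thm:B} and then Theorem \ref{thm:A}(c)(d).

\part{Preliminaries}\label{part:prelim}

\section{Preliminaries: pluripotential theory}

Currents are closed, positive, of type $(1,1)$, and have class in $N^1(X)_\R$. We normalise $dd^c\log|z|^2=[z=0]$, and $\varphi_S$ is a global potential of $S$. For an $\R$-divisor $G$, the function $\log|s_G|^2$ is a global potential of $G$. For a prime divisor $E$ over $X$, we denote by $a(E)$ its log discrepancy, by $\nu(S,E)$ the generic Lelong number, and by $\sigma_E$ Nakayama's asymptotic multiplicity. The letter $C$ denotes constants which may change from line to line.

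We use the following standard facts, see \cite{Dem12,Bou04,BFJ08}.
\begin{enumerate}[(P1)]
\item $\nu(S,E)-a(E)<\ord_E\I(S)\leq\nu(S,E)$.
\item For $S$ in a fixed class, $\nu(S,E)\leq Ca(E)$ for all $E$.
\item A current with minimal singularities in $\beta$ has $\nu(\cdot,E)\geq\sigma_E(\beta)$, with equality if $\beta$ is big. Adding an ample class to $\beta$ enlarges $\I(\beta)_{\min}$.
\item There is an ample divisor $A_0$ such that $M\otimes\I(S)$ is globally generated for each line bundle $M$ with $\{M\}-\{S\}-A_0$ nef.
\item If $R$ has no Lelong numbers, then $e^{-\varphi_R}\in L^p$ for all $p<\infty$. If $\pi^*S=R+N$ on a resolution $Y$, with such an $R$ and with $N$ an snc divisor, then $\I(S)=\pi_*\OO_Y(K_{Y/X}-\lfloor N\rfloor)$.
\end{enumerate}
We also use strong openness \cite{GZ15}: $\I(S)=\I((1+\eta)S)$ for $0<\eta\ll1$.

\begin{lem}\label{lem:div}
Let $S$ be a current and $B\geq0$ an $\R$-divisor on $X$ such that $|s_B|^2e^{-\varphi_S}$ is integrable. There is $\varepsilon>0$ such that for each ample class $A$ there is an $\R$-divisor $\Delta\geq0$ in the class $\{S\}+A$ with
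$$\ord_E\Delta\leq(1-\varepsilon)\big(a(E)+\ord_EB\big)\quad\text{for all }E.$$
We may choose $\Delta$ rational if its class is rational.
\end{lem}

\begin{proof}
Strong openness, applied to $S+\lceil B\rceil-B$, and (P1) give $\eta>0$ with $(1+\eta)\nu(S,E)\leq a(E)+\ord_EB$ for all $E$. For $k\gg0$ choose a line bundle $M$ such that $\{M\}-k\{S\}-A_0$ is ample and bounded independently of $k$. Let $G$ be a general member of the linear system given by $M\otimes\I(kS)$. By (P4), (P1) and Bertini's theorem, $(X,\frac{1+\eta}kG-B)$ is sub-log canonical. Add to $\frac1kG$ a general divisor with small coefficients in the ample class $\{S\}+A-\frac1k\{M\}$.
\end{proof}

The next statement is the rank one case of the positivity of direct images \cite{BP08}, \cite[Theorem 3.3.5]{PT18}, \cite[Theorem 21.1]{HPS18}.

\begin{thm}\label{thm:BP}
Let $f\colon Y\to Z$ be a projective fibration of complex manifolds, and let $(\mathcal L,h)$ be a line bundle with a semipositive singular metric. Assume that $f_*(K_{Y/Z}\otimes\mathcal L)$ is freely generated by one section $s$, and that $f_*(K_{Y/Z}\otimes\mathcal L\otimes\I(h))\neq0$. Then $z\mapsto-\log\int_{f^{-1}(z)}|s|^2_h$ agrees almost everywhere with a psh function on $Z$.
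\end{thm}

\section{Preliminaries: birational geometry}

\subsection{Nakayama--Zariski decompositions}
We use \cite[Chapter III]{Nak04} freely. In particular, $\beta\leq\gamma$ implies $P_\sigma(\beta)\leq P_\sigma(\gamma)$. For a surjective morphism $f$ we have $P_\sigma(f^*\beta)=P_\sigma(f^*P_\sigma(\beta))$, and $N_\sigma(f^*\beta)-f^*N_\sigma(\beta)$ is effective and $f$-exceptional. If $f$ is birational, adding an effective $f$-exceptional divisor to $f^*\beta$ does not change the positive part.

\begin{thm}[{\cite[Theorem 1.3]{Leh15}}]\label{thm:Leh}
Let $f\colon Y\to Z$ be a fibration and let $\beta$ be a pseudoeffective class which is numerically trivial on a general fibre. After replacing $f$ by a birational model and $\beta$ by its pullback, $P_\sigma(\beta)=P_\sigma(f^*\gamma)$ for a pseudoeffective class $\gamma$ on $Z$.
\end{thm}

A fibration $f\colon Y\to Z$ of projective manifolds with a birational morphism $\pi\colon Y\to X$ is \emph{prepared} if $f$ and $\pi$ factor through a birational morphism $Y\to Y^\flat$, with $Y^\flat$ normal and equidimensional over $Z$. Prepared models exist by flattening. On them, every $f$-exceptional divisor is $\pi$-exceptional.

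\subsection{Models}\label{subsec:models}
Let $\phi\colon X\dashrightarrow X'$ be a birational contraction to a $\Q$-factorial projective variety, resolved by $p\colon W\to X$ and $q\colon W\to X'$. For a class $\beta$ on $X$ write
$$p^*\beta=q^*\phi_*\beta+\{E_\beta\},$$
where $E_\beta$ is $q$-exceptional and depends linearly on $\beta$. For an $\R$-divisor $G$ in $\beta$ we have $p^*G=q^*\phi_*G+E_\beta$. Hence $\sigma_E(\beta)\geq\ord_EE_\beta$ if $\beta$ is big, and $E_\beta\leq0$ if $\beta$ is ample.

We call $\phi$ a \emph{minimal model} of $\alpha$ if $E_\alpha\geq0$ and $\phi_*\alpha$ is nef. Then $\sigma_E(\alpha)=\ord_EE_\alpha$ for all $E$. The model is \emph{good} if $\phi_*\alpha$ is the pullback of an ample class under a morphism. By \cite{BCHM}, a klt pair whose adjoint divisor is pseudoeffective has a good minimal model if its boundary or its adjoint divisor is big, and any MMP with scaling of an ample divisor then terminates.

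\subsection{Subsheaves of tensors}

\begin{lem}\label{lem:slope}
Let $\alpha=\{K_X\}+\{T\}$ be a rational pseudoeffective adjoint class. If $\mathcal M\subseteq(\Omega_X^1)^{\otimes k}$ is a subsheaf of rank one, then $c_1(\mathcal M)\leq k\alpha$.
\end{lem}

\begin{proof}
Fix a movable curve class $\gamma$. By \cite{BDPP} and the behaviour of slopes under tensor products \cite{GKP16}, it is enough to prove $\mu_{\gamma,\max}(\Omega^1_X)\leq\alpha\cdot\gamma$.

Let $\mathcal F\subseteq T_X$ be the part of the Harder--Narasimhan filtration with positive slopes. We may assume $\mathcal F\neq T_X$. All slopes of $(T_X/\mathcal F)^*$ are nonnegative, so
$$\mu_{\gamma,\max}(\Omega^1_X)\leq(K_X-K_{\mathcal F})\cdot\gamma,\qquad K_{\mathcal F}:=-c_1(\mathcal F).$$
If $\mathcal F=0$ we are done. Otherwise $\mathcal F$ is an algebraically integrable foliation \cite[Theorem 1.1]{CP19}. For rational $t>0$ and $A$ ample, Lemma \ref{lem:div} gives a klt boundary $\Delta$ in $\{T\}+tA$, and $K_X+\Delta$ is pseudoeffective. Hence $K_{\mathcal F}+\Delta$ is pseudoeffective: apply \cite[Theorem 3.4]{CP19} on a prepared log resolution on which $\mathcal F$ is given by a morphism, and push forward. Letting $t\to0$ gives $-K_{\mathcal F}\cdot\gamma\leq\{T\}\cdot\gamma$.
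\end{proof}

\subsection{Successive minima}
Let $H$ be a big $\Q$-divisor on a projective manifold of dimension $n$. Let $B(H,\tau,x)$ be the intersection of the supports of all effective $G\sim_\Q H$ with $\mult_xG>\tau$. Following \cite{AI20}, set
$$\epsilon_j(H)=\min\{\tau\geq0\mid\operatorname{codim}_xB(H,\tau,x)<j\}\quad\text{for very general }x.$$
Then $\epsilon_1(H)\geq\dots\geq\epsilon_n(H)>0$, and $\epsilon_1(H)$ is the supremum of the multiplicities $\mult_xG$.

\begin{thm}\label{thm:AI}
\begin{enumerate}[\normalfont(a)]
\item $\prod_j\epsilon_j(H)\leq\vol(H)\leq n!\prod_j\epsilon_j(H)$.
\item If $x$ is very general and $V\ni x$ is a component of $B(H,\tau,x)$, then every effective $G\sim_\Q H$ satisfies $\mult_VG\geq\mult_xG-\tau$.
\end{enumerate}
\end{thm}

Part (a) is a main theorem of \cite{AI20}. Part (b) is the differentiation lemma, see \cite[Proposition 2.3]{EKL} and \cite[\S3]{AI20}.

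\part{Currents with minimal singularities}\label{part:min}

\section{Lelong numbers of adjoint classes}

\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
Set $\sigma:=\sigma_E(\alpha)$ and $\nu:=\nu(S_{\min},E)$. By (P3) we must rule out $\nu>\sigma$. Assume it, and fix an integer $k\geq1$ with $k(\nu-\sigma)>2\sigma+a(E)$.

\medskip\emph{Step 1.} We set up an extremal problem.

Write $T=\theta_T+dd^c\psi$ with $\theta_T$ smooth. Fix a volume form $dV$, and let $\theta\in\alpha$ be the sum of $\theta_T$ and the curvature of the induced metric on $K_X$. The measure $d\mu_0:=e^{-\psi}dV$ is finite. The $\theta$-psh functions $u$ with $\int e^ud\mu_0\leq1$ are uniformly bounded from above. So we may choose a $\theta$-psh function $\varphi$ with minimal singularities which is larger than all of them.

Fix a K\"ahler form $\omega$ in an ample class. For each $m$, rounding in $N^1(X)$ gives a line bundle $M_m$ with a smooth metric of curvature $m\theta+\omega_m$, where $C_0\omega\leq\omega_m\leq C_1\omega$. Here $C_0$ is large, and $C_0,C_1$ do not depend on $m$. Set $\theta_m:=\theta+\frac1m\omega_m$. Let $j$ be the least order along $E$ of a nonzero section of $M_m$. By (P4), (P1) and (P3), applied to the big class $m\alpha+\{\omega\}$, such sections exist and $j\leq m\sigma$.

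Demailly's regularisation \cite{Dem92} gives $\theta_m$-psh functions $\varphi_m\geq\varphi$ with analytic singularities. They are uniformly bounded from above, and $\nu(\varphi_m,E)\to\nu$.

Let $\lambda\neq0$ be a linear form on $H^0(X,M_m)$ which kills the sections of order $>j$ along $E$. Let $s$ minimise
$$N(s):=\int_X|s|^{2/m}d\mu_0$$
on $\{\lambda=1\}$. Rescale $\lambda$ so that $N(s)=1$. Then $\ord_Es=j$. Set
$$u:=\tfrac1m\log|s|^2,\qquad d\mu:=e^ud\mu_0,\qquad\tau:=u-\varphi_m.$$
We claim that
\begin{equation}\label{eq:tail}
\mu(\tau\geq1)\to0\quad\text{as }m\to\infty.
\end{equation}
The functions $u$ are uniformly bounded from above and do not tend to $-\infty$. Each subsequence thus has a further subsequence converging almost everywhere to a $\theta$-psh function $u_\infty$. By Fatou's lemma $\int e^{u_\infty}d\mu_0\leq1$, so $u_\infty\leq\varphi$. Since $\{\tau\geq1\}\subseteq\{u\geq\varphi+1\}$, dominated convergence gives \eqref{eq:tail}.

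\medskip\emph{Step 2.} We construct a competitor for $s$.

For $m\geq k+2$, multiply the metric on $M_m-K_X$ by $e^{-w}$, where
$$w:=\psi+(m-k-2)u+k\varphi_m+\log(e^u+e^{\varphi_m}).$$
The curvature is $T+\frac1m\omega_m+(m-1)\theta_m+dd^c(w-\psi)$. On an affine open set $U$ where $u$ and $\varphi_m$ are smooth, it is at least
$$\frac1m\omega_m+\frac{e^\tau}{(1+e^\tau)^2}\,d\tau\wedge d^c\tau.$$
Moreover, $|s|^2e^{-w}dV=\rho\,d\mu$ with $\rho:=e^{(k+1)\tau}/(1+e^\tau)$.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The $L^2$ estimates \cite{Dem82} give $v$ on $U$ with $\bar\partial v=\bar\partial(\chi(\tau)s)$ and
\begin{equation}\label{eq:dbar}
\int|v/s|^2\rho\,d\mu\leq C\mu(1\leq\tau\leq2),
\end{equation}
where $C$ does not depend on $m$. Set $s':=\chi(\tau)s-v$. As $\rho$ is bounded on $\{\tau\leq2\}$, we have $\int|s'-s|^2e^{-w}dV<\infty$. So $s'$ extends holomorphically to $X$, and $s'-s$ lies in $\I(w)$. For $m\gg0$, (P1) and the choice of $k$ yield
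$$\ord_E(s'-s)>j-(k+2)\sigma+k\nu(\varphi_m,E)-a(E)\geq j.$$
Therefore $\lambda(s')=1$, and so $N(s')\geq1$.

\medskip\emph{Step 3.} We estimate $N(s')$.

Let $\rho_0:=\min\{1,e^{(k+1)\tau}\}\leq2\rho$. By \eqref{eq:dbar}, $\int|s'/s|^2\rho_0\,d\mu\leq C\mu(\tau\geq1)$. Jensen's inequality gives
$$\Big(\int\rho_0^{-1/(m-1)}d\mu\Big)^{m-1}\leq\Big(1+\int e^{-\tau}d\mu\Big)^{k+1}=\Big(1+\int e^{\varphi_m}d\mu_0\Big)^{k+1}\leq C.$$
Since $N(s')=\int|s'/s|^{2/m}d\mu$, H\"older's inequality shows that
$$1\leq N(s')^m\leq C\mu(\tau\geq1).$$
This contradicts \eqref{eq:tail}.
\end{proof}

\section{Linear approximations and the MMP}

The following proposition proves one direction of Theorem \ref{thm:A}(b), as well as its last assertion.

\begin{prop}\label{prop:mm}
Let $\phi\colon X\dashrightarrow X'$ be a minimal model of an adjoint class $\alpha$. Let $\pi\colon Y\to X$ resolve $\phi$, with $N:=E_\alpha$ snc. Then $\pi^*S_{\min}=R+N$, where $R$ has no Lelong numbers, and \eqref{eq:star} holds with $m_\ell=\ell$.
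\end{prop}

\begin{proof}
By Theorem \ref{thm:A}(a), $\nu(S_{\min},E)=\ord_EN$ for all $E$ over $X$. This gives the first claim.

Choose $D\geq0$ on $X$ with $\pi^*D\geq-E_A$. Let $h$ be a local section of $\I(\ell\alpha+A)_{\min}$ and $h_D$ a local equation of $D$. For each prime divisor $E$ on $Y$, (P1) and \S\ref{subsec:models} give
$$\ord_E(hh_D)+a(E)>\sigma_E(\ell\alpha+A)+\ord_ED\geq\ell\ord_EN.$$
So $hh_D\in\I(\ell\alpha)_{\min}$ by (P5).
\end{proof}

\begin{prop}\label{prop:term}
Let $\alpha$ be a pseudoeffective adjoint class, and assume that \eqref{eq:star} holds with $m_\ell\leq c\ell$ for a constant $c$. Then $\alpha$ has a minimal model.
\end{prop}

\begin{proof}
\emph{Step 1.} We translate the hypothesis.

By (P3) we have $\I(\ell\alpha+\frac1cA)_{\min}\otimes\OO(-D)\subseteq\I(\ell\alpha)_{\min}$. Then (P1)--(P3) give
$$\ell\sigma_E(\alpha)\leq\sigma_E\big(\ell\alpha+\tfrac1cA\big)+Ca(E)\quad\text{for all }\ell\text{ and }E.$$
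The function $t\mapsto\sigma_E(\alpha+tA)$ is convex and nonincreasing. Letting $\ell\to\infty$, we see that all its slopes lie in $[-Ca(E),0]$, with $C$ independent of $E$.

\medskip\emph{Step 2.} We run an MMP and control its singularities.

For each $t>0$, Lemma \ref{lem:div} gives a big boundary $\Delta^t$ in $\{T\}+tA$ with log discrepancies $a(E,X,\Delta^t)\geq\varepsilon a(E)$, where $\varepsilon$ is independent of $t$. Using these boundaries we can run an $\alpha$-MMP with scaling of $A$,
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots,$$
with nef thresholds $t_0\geq t_1\geq\cdots$. For each $t>0$, the steps with $t_i>t$ form a $(K_X+\Delta^t)$-MMP with scaling, so there are finitely many of them. Suppose that the MMP is infinite. Then $0<t_i\to0$, and almost all steps are flips.

A lower index $i$ denotes pushforward to $X_i$, and $E^i_\beta$ is the divisor of \S\ref{subsec:models} for $X\dashrightarrow X_i$. Each step is $A$-positive, so $E^i_A$ decreases with $i$. If $t_i<t_{i-1}$, then $\ord_EE^i_A$ is the slope of $\sigma_E(\alpha+tA)$ on $[t_i,t_{i-1}]$. Hence $0\leq-\ord_EE^i_A\leq Ca(E)$ for all $i$ and $E$.

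Fix finitely many very ample divisors spanning $N^1(X)_\Q$, and let $B$ be one of them. As $c'A-B$ is ample for some $c'$, we have $E^i_B\geq c'E^i_A$. Together with (P2) this gives
$$\ord_EG_i=\ord_EG-\ord_EE^i_B\leq Ca(E)\quad\text{for every effective }G\sim_\Q B.$$
Log discrepancies of $(X,\Delta^{t_i})$ do not decrease in the steps up to $X_{i+1}$. So there is $\delta>0$, independent of $i$ and $G$, such that
\begin{equation}\label{eq:klt}
(X_j,\Delta^{t_i}_j+\delta G_j)\text{ is klt for }j\in\{i,i+1\}.
\end{equation}

\medskip\emph{Step 3.} We bound Cartier indices.

Let $x\in X_i$ be a closed point. Let $v$ be a real valuation centred at $x$ with finite log discrepancy $a_{X_i}(v)$. For divisible $m$, every nonzero section of $mB$ gives a section of the Cartier divisor $mB_i$. By \eqref{eq:klt} its value under $v$ is less than $ma_{X_i}(v)/\delta$. Hence $H^0(X,mB)$ injects into $\OO_{X_i,x}/\{v\geq ma_{X_i}(v)/\delta\}$, and
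$$a_{X_i}(v)^n\vol(v)\geq\delta^nB^n,\qquad n=\dim X.$$
So the local volume of $x\in X_i$ is at least $\delta^nB^n$. On a klt germ, the Cartier index of a $\Q$-Cartier Weil divisor is at most $n^n$ divided by the local volume \cite[Corollary 1.4]{XZ21}. There is thus $r\geq1$ such that $r$ times any Weil divisor on any $X_i$ is Cartier.

\medskip\emph{Step 4.} We show that only finitely many thresholds occur.

Consider a flip $X_i\dashrightarrow X_{i+1}$. Let $\lambda_i$ be a primitive integral linear form on $N^1(X)$ proportional to the degree on a flipping curve. Then $\lambda_i(A)\neq0$ and $t_i=-\lambda_i(\alpha)/\lambda_i(A)$.

Suppose $\lambda_i(B)\neq0$. For one $j\in\{i,i+1\}$, the divisor $B_j$ is negative on the curves contracted by the small contraction of $X_j$, while $K_{X_j}+\Delta^{t_i}_j$ is trivial on them. By \eqref{eq:klt} and the Cone theorem, one such curve $\Gamma$ satisfies $0<-\delta B_j\cdot\Gamma\leq2n$. The form $\beta\mapsto r\beta_j\cdot\Gamma$ is a nonzero integral multiple of $\lambda_i$. Therefore $|\lambda_i(B)|\leq2nr/\delta$.

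So there are only finitely many forms $\lambda_i$, which contradicts $0<t_i\to0$.
\end{proof}

\part{The Lelong fibration}\label{part:fib}

\section{Proof of Theorem \ref{thm:B}}

\begin{proof}
Choose big $\Q$-divisors $H_i$ whose classes converge to $\alpha$, with $H_i-H_{i+1}$ ample. The numbers $\epsilon_j(H_i)$ decrease with $i$. Let $b$ be the number of indices $j$ for which their limit is positive, and set $n:=\dim X$ and $d:=n-b$. If $b=n$, then $\alpha$ is big by Theorem \ref{thm:AI}(a), and we take $f=\mathrm{id}$. Assume $b<n$. Then $\tau_i:=\epsilon_{b+1}(H_i)\to0$. If $b>0$, set $e:=\lim\epsilon_b(H_i)$.

\medskip\emph{Step 1.} We construct $f$.

If $b=0$, let $Z$ be a point. Otherwise, for $\tau_i\leq\tau<e$ and very general $x$, the set $B(H_i,\tau,x)$ has dimension $d$ at $x$. Assume $3\tau<e$, let $V\ni x$ be a component of dimension $d$, and let $y\in V$ be very general. Theorem \ref{thm:AI}(b) gives
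$$B(H_i,\tau,y)\subseteq B(H_i,3\tau,x).$$
The right hand side has $V$ as a component, so it equals $V$ near $y$. The left hand side has dimension $d$ at $y$, so it also equals $V$ near $y$.

It follows that the component through a very general point is unique, and that it does not change when the point moves very generally inside it. These components are therefore the general fibres of a rational fibration. They do not depend on $(i,\tau)$, because $B(H_i,\tau,x)$ increases with $i$ and $\tau$. Let $f\colon Y\to Z$ be a prepared model. We denote by $F$ the fibre through $x$ on any model. For $i\gg0$, Theorem \ref{thm:AI}(b) gives
\begin{equation}\label{eq:mult}
\mult_FG\geq\mult_xG-\tau_i\quad\text{for all effective }G\sim_\Q H_i.
\end{equation}
This also holds if $b=0$, with $\mult_FG=0$.

\medskip\emph{Step 2.} We prove (b).

Let $S\in\alpha$. By (P4), $\OO(kH_i)\otimes\I(kS)$ is globally generated for large and divisible $k$. By (P1), a general section has multiplicity at least $k\nu(S,x)-n$ at $x$ and at most $k\nu(S,F)$ along $F$. So \eqref{eq:mult} gives $\nu(S,F)\geq\nu(S,x)-n/k-\tau_i$. Let $k$ and then $i$ tend to infinity. The reverse inequality is clear.

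In Steps 3--5 we prove (a), and may assume $b>0$.

\medskip\emph{Step 3.} We show that orders of vanishing on $F$ are small.

Choose a resolution $Y_i\to Y$ and an ample $\Q$-divisor $P=P_i$ on $Y_i$ with two properties: $H_i-P$ is $\Q$-linearly equivalent to an effective divisor, and $\epsilon_j(P)\geq\frac12\epsilon_j(H_i)$ for all $j$. A small ample perturbation of $\frac1m$ times the moving part of $|mH_i|$ will do, for sufficiently divisible $m$.

Since $\epsilon_b(P)\geq e/2$, we may successively choose effective divisors $G_1,\dots,G_b\sim_\Q P$ of multiplicity $>e/3$ at $x$ which meet properly at $x$. By \eqref{eq:mult}, they have multiplicity at least $e/4$ along $F$ when $i\gg0$. Intersect them one at a time, discarding the components which miss $x$. With Theorem \ref{thm:AI}(a) this gives
$$(e/4)^b\,P^d\cdot F\leq P^n\leq C\prod_{j>b}\epsilon_j(P),$$
where $C$ is independent of $i$. Restricting divisors to $F$ shows that $\epsilon_j(P|_F)\geq\epsilon_{b+j}(P)$. Theorem \ref{thm:AI}(a) on $F$ gives $\prod_j\epsilon_j(P|_F)\leq P^d\cdot F$. Therefore
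$$w_i:=\epsilon_1(P|_F)\leq C\epsilon_{b+1}(P)\leq C\tau_i\to0.$$

\medskip\emph{Step 4.} We prove the Wronskian estimate.

Let $f_i\colon Y_i\to Z$ be the induced map. For large and divisible $m$, let $\mathcal E:=f_{i*}\OO(mP)\subseteq f_*\OO_Y(m\pi^*H_i)$, and let $r$ be its rank. By the Grothendieck--Riemann--Roch theorem,
$$\frac{c_1(\mathcal E)}{mr}\longrightarrow\beta_i:=\frac{f_{i*}(P^{d+1})}{(d+1)P^d\cdot F}\quad\text{as }m\to\infty.$$
Let $\mathcal F\subseteq T_Y$ be the saturated relative tangent sheaf of $f$. Fix an ample divisor $A_1$ on $Y$ with $\mathcal F\otimes\OO(A_1)$ globally generated.

We work over the locus where $\mathcal E$ is locally free, and in codimension one on $Y$. Filter $f^*\mathcal E$ by saturated subsheaves $\mathcal K_j$, whose fibre at a general point $y$ consists of the sections on the fibre of $f$ through $y$ which vanish to order at least $j$ at $y$. By Step 3, $\mathcal K_j=0$ for $j>mw_i$. Differentiation along local sections of $\mathcal F$ preserves regular sections and is linear over $f^{-1}\OO_Z$. So taking $j$-th derivatives gives injections
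$$\mathcal K_j/\mathcal K_{j+1}\hookrightarrow(\Sym^j\mathcal F)^*\otimes\OO(m\pi^*H_i)\hookrightarrow\OO(m\pi^*H_i+jA_1)^{\oplus N_j}.$$
Take determinants and sum over $j$. We find that
\begin{equation}\label{eq:wr}
\pi^*H_i+w_iA_1-\tfrac1{mr}f^*c_1(\mathcal E)
\end{equation}
is the class of a divisor whose negative part is $f$-exceptional.

Pushing \eqref{eq:wr} forward to $X$ and letting $m\to\infty$ gives
\begin{equation}\label{eq:push}
\pi_*f^*\beta_i\leq H_i+w_i\pi_*A_1.
\end{equation}
Let $A_2$ be ample on $Z$. The movable class $f^*A_2^{b-1}\cdot A_1^d$ has degree zero on $f$-exceptional divisors. Intersecting it with \eqref{eq:wr} shows that $\beta_i\cdot A_2^{b-1}$ is bounded. The classes $\beta_i$ are pseudoeffective, so we may assume that they converge to a class $\beta$.

\medskip\emph{Step 5.} We show that $\beta$ is big.

Flatten $f_i$ over a smooth birational model $Z_i$ of $Z$, and define a class $\beta_i'$ on $Z_i$ by the same formula as $\beta_i$. It pushes forward to $\beta_i$. Its degree on a curve $\Gamma$ is $P^{d+1}\cdot W/((d+1)P^d\cdot F)$, where $W$ is the flat preimage of $\Gamma$. Hence $\beta_i'$ is nef.

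Suppose that $\Gamma$ passes through $z=f(x)$. One of $G_1,\dots,G_b$ does not contain $W$, so
$$P^{d+1}\cdot W\geq\tfrac e4\cdot\mult_z\Gamma\cdot P^d\cdot F.$$
The Seshadri constant of $\beta_i'$ at $z$ is thus at least $e/(4d+4)$. So $\vol(\beta_i)\geq(e/(4d+4))^b$, and $\beta$ is big.

Choose an ample $\R$-divisor $A_Z\leq\beta$. Then \eqref{eq:push} gives $\pi_*f^*A_Z\leq\alpha$. By the Negativity lemma, $f^*A_Z\leq\pi^*\pi_*f^*A_Z\leq\pi^*\alpha$. This proves (a).

\medskip\emph{Step 6.} We conclude.

Suppose that (c) fails. For suitable $m$ and a sufficiently ample $A'$ on $Z$, some member of $|m\Gamma+f^*A'|$ passes through $x$ and does not contain $F$. By (a), its pushforward is dominated by $\alpha$. Adding a current to it and rescaling, we obtain a current in $\alpha$ which violates (b).

Finally, (b) gives $\kL(\alpha)\leq\dim Z$. For the reverse inequality use (a): add a fixed current in $\pi^*\alpha-f^*A_Z$ to the pullback of a current in $\{A_Z\}$ with an isolated pole at $f(x)$.
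\end{proof}

The conclusions of Theorem \ref{thm:B} persist on higher birational models of $f$, after changing $A_Z$.

\section{Descent of adjoint classes}\label{sec:descent}

Let $D$ be an $\R$-divisor whose class $\alpha=\{K_X\}+\{T\}$ is pseudoeffective and adjoint. Let $\pi\colon Y\to X$ and $f\colon Y\to Z$ form a prepared model of the Lelong fibration. In this section we assume
\begin{equation}\label{eq:GQ}
\pi^*D\sim_\R G+f^*Q,
\end{equation}
where the horizontal part $G^h$ of $G$ is effective and $\pi_*G^h$ is dominated by $\alpha$.

We \emph{normalise} \eqref{eq:GQ} by moving pullbacks of divisors between $G$ and $f^*Q$. Afterwards, for each prime divisor on $Z$, all prime divisors dominating it have nonnegative coefficient in $G$, and one of them has coefficient $0$. Then $G\geq0$, by the Negativity lemma for $Y\to Y^\flat$.

For $c>0$ set $G_c:=(1+c)G+K_{Y/X}$. Let $B_c$ be the largest $\R$-divisor on $Z$ such that the negative part of $G_c-f^*B_c$ is $f$-exceptional. By the normalisation, $0\leq B_c\leq B$ for a divisor $B$ independent of $c$.

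\begin{lem}\label{lem:fibint}
Let $S\in\alpha$ be a current, and let $\varphi$ be a global potential of $\pi^*(T+cS)$. Assume that $|s_{G_c}|^2e^{-\varphi}$ is integrable over the preimage of some nonempty Euclidean open subset of $Z$. Then the class of $(1+c)Q+B_c-K_Z$ contains a current $\Theta$ with the following properties.
\begin{enumerate}[\normalfont(a)]
\item If $\pi^*S\geq f^*\omega_Z$ for a K\"ahler form $\omega_Z$, then $\Theta\geq c\,\omega_Z$.
\item If $\I(T+cS)=\OO_X$, then $|s_{B_c}|^2e^{-\varphi_\Theta}$ is integrable.
\end{enumerate}
\end{lem}

\begin{proof}
Set $G':=G_c-f^*B_c$, and let $\theta$ be a smooth form in the class of $(1+c)Q+B_c-K_Z$. By \eqref{eq:GQ}, the line bundle $\mathcal L:=\lceil G'\rceil-K_{Y/Z}$ has a singular metric $h$ with curvature
$$\pi^*(T+cS)+(\lceil G'\rceil-G')-f^*\theta.$$
The sheaf $f_*(K_{Y/Z}\otimes\mathcal L)=f_*\OO(\lceil G'\rceil)$ has rank one by Theorem \ref{thm:B}(c). Over each prime divisor of $Z$, some component has coefficient $0$ in $\lceil G'\rceil$. So the canonical section $s$ generates this sheaf outside a closed subset of codimension two.

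The density $|s|_h^2$ is comparable to $|s_{G'}|^2e^{-\varphi}$. By the hypothesis, the direct image twisted by $\I(h)$ is therefore nonzero. Define $e^{-\varphi_\Theta}:=\int_F|s|^2_h$. Apply Theorem \ref{thm:BP} locally on $Z$, after adding a potential of $\theta$ to the weight of $h$, and extend across codimension two. This gives $\Theta:=\theta+dd^c\varphi_\Theta\geq0$. The same argument with $\theta-c\,\omega_Z$ in place of $\theta$ gives (a).

By Fubini's theorem, the integral in (b) is comparable to $\int_Y|s_{G_c}|^2e^{-\varphi}$. Since $G_c\geq K_{Y/X}$, it is finite when $\I(T+cS)=\OO_X$.
\end{proof}

\begin{prop}\label{prop:descent}
Assume that $Q$ is pseudoeffective. Then, after replacing $f$ by a higher birational model and $Q$ by its pullback, there is a semiample $\R$-divisor $M$ on $Z$ such that:
\begin{enumerate}[\normalfont(a)]
\item $\pi^*D-f^*M$ is $\R$-linearly equivalent to a divisor whose pushforward to $X$ is effective;
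\item $P_\sigma(f^*Q)\leq f^*M$.
\end{enumerate}
In particular, $D$ is $\R$-linearly equivalent to an effective divisor.
\end{prop}

\begin{proof}
If $Z$ is a point, take $M=0$. Otherwise Theorem \ref{thm:B}(a) gives $S\in\alpha$ with $\pi^*S\geq f^*\omega_Z$ for a K\"ahler form $\omega_Z$ in an ample class. By strong openness and H\"older's inequality, $\I(T+cS)=\OO_X$ for a small $c>0$.

Let $\Theta$ be as in Lemma \ref{lem:fibint}, and apply Lemma \ref{lem:div} to $\Theta-c\,\omega_Z$ and $B_c$. We obtain an effective divisor $\Delta_Z$ containing a general ample part, such that $(Z,\Delta_Z-B_c)$ is sub-klt and
$$K_Z+\Delta_Z-B_c\sim_\R(1+c)Q.$$
The ample part allows us to pass from numerical to $\R$-linear equivalence here. On a log resolution $g\colon Z'\to Z$ this becomes
$$K_{Z'}+\Delta'\sim_\R(1+c)g^*Q+B',$$
where $(Z',\Delta')$ is klt, $\Delta'$ is big, $B'\geq0$ and $g_*B'\leq B_c$.

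This divisor is pseudoeffective, so by \cite{BCHM} it has a good minimal model. Pulling it back to a higher model, still called $Z'$, we may assume that its positive part is $(1+c)M$ with $M$ semiample. Since $B'\geq0$, this gives (b).

Next, $(1+c)(Q-g_*M)+B_c$ is $\R$-linearly equivalent to an effective divisor, and $g^*g_*M-M\geq0$. Hence on a common model we have
$$(1+c)(\pi^*D-f^*M)+K_{Y/X}\sim_\R(G_c-f^*B_c)+\text{an effective divisor},$$
where $K_{Y/X}$ and $G_c-f^*B_c$ are pulled back from the original $Y$. The negative part of $G_c-f^*B_c$ is $\pi$-exceptional, which proves (a).
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Part (a) is proved above, and (b) follows from Propositions \ref{prop:mm} and \ref{prop:term}. Throughout this section $f\colon Y\to Z$ is a prepared model of the Lelong fibration of $\alpha$, with very general fibre $F$, and $n=\dim X$.

\begin{proof}[Proof of Theorem \ref{thm:A}(c)]
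Set $D:=K_X+L$. We may assume that $Y$ resolves a minimal model, so that $\pi^*D=P+N$ with $P$ a nef $\Q$-divisor and $N\geq0$ snc. By Proposition \ref{prop:mm}, $\pi^*S_{\min}=R+N$, where $R\in\{P\}$ has no Lelong numbers.

\medskip\emph{Step 1.} We produce effective divisors.

Consider integers $m>0$ for which $mP$ is Cartier. As $\I(mR)=\OO_Y$, the hard Lefschetz theorem \cite[Theorem 0.1]{DPS01} gives surjections
$$H^0\big(Y,\Omega_Y^{n-q}\otimes\OO(mP)\big)\to H^q(Y,K_Y+mP).$$
The polynomial $\chi(Y,K_Y+mP)$ takes the value $(-1)^n\chi(X,\OO_X)\neq0$ at $m=0$. So for some $p$ there are nonzero sections of $\Omega^p_Y\otimes\OO(mP)$ for infinitely many $m$.

We argue as in \cite[Lemma 4.1]{LP18}. Pass to an infinite subfamily whose generic span $\mathcal W\subseteq\Omega^p_Y$ has the least possible rank $r$, and take $\mathcal W$ saturated. Fix $r-1$ generically independent members. Their wedge product with almost every other member is nonzero. With $W:=\det\mathcal W$, we obtain effective divisors
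$$N_m\sim W+mP$$
for all $m$ in an infinite set $\mathcal S$. Lemma \ref{lem:slope} gives $\pi_*W\leq pr\,\alpha$. Hence each $\pi_*N_m$ is dominated by $\alpha$.

\medskip\emph{Step 2.} We obtain a relation of the form \eqref{eq:GQ}.

Fix $m_1<m_2$ in $\mathcal S$ and set $G_0:=(N_{m_2}-N_{m_1})/(m_2-m_1)\sim_\Q P$. For $m>m_2$ in $\mathcal S$ we have
$$(m-m_1)N_{m_2}\sim(m-m_2)N_{m_1}+(m_2-m_1)N_m.$$
By Theorem \ref{thm:B}(c), the two sides have the same horizontal part. Thus $N_m^h=N_{m_1}^h+(m-m_1)G_0^h$. Letting $m\to\infty$ shows that $G_0^h\geq0$.

So $\pi^*D\sim_\Q G_0+N$ is of the form \eqref{eq:GQ}. Normalise it to $G+f^*Q$. Then $G^h\geq N^h$.

\medskip\emph{Step 3.} We show that $Q$ is pseudoeffective.

Take $S=S_{\min}$ and any $c>0$ in Lemma \ref{lem:fibint}. Over a small open set which avoids the images of the vertical components of $N$, we have
$$|s_{G_c}|^2e^{-\varphi}\leq C|s_{K_{Y/X}}|^2e^{-\pi^*\varphi_T}e^{-c\varphi_R}.$$
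This is integrable by strong openness, (P5) and H\"older's inequality. Therefore $(1+c)Q+B-K_Z$ is pseudoeffective for all $c$, and so is $Q$.

By Proposition \ref{prop:descent}, $D$ is $\R$-linearly equivalent to an effective divisor. As $D$ is rational, $\kappa(X,D)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(d)]
Set $b:=\dim Z=\kL(\alpha)$. Positive intersection products are monotone and depend only on positive parts \cite{BDPP,BFJ09}. So Theorem \ref{thm:B}(a) gives $b\leq\nd(\alpha)$. Suppose that $\alpha$ has a good minimal model. Then $\nd(\alpha)$ is the dimension of the base of its semiample fibration, and currents pulled back from that base show $\kL(\alpha)\geq\nd(\alpha)$.

Conversely, assume $\nd(\alpha)=b$.

\medskip\emph{Step 1.} We show that the positive part is semiample on some model.

If $b<n$ and $H$ is ample on $Y$, then
$$0\leq(f^*A_Z)^b\cdot P_\sigma(\pi^*\alpha)\cdot H^{n-b-1}\leq\langle(\pi^*\alpha)^{b+1}\rangle\cdot H^{n-b-1}=0.$$
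Hence $P_\sigma(\pi^*\alpha)|_F\equiv0$, which is trivially true if $b=n$. By Theorem \ref{thm:Leh}, on a higher prepared model we have $P_\sigma(\pi^*\alpha)\equiv P_\sigma(f^*Q_0)$ for a pseudoeffective $\R$-divisor $Q_0$. Replace $Q_0$ by its positive part, so that $N_\sigma(f^*Q_0)$ is $f$-exceptional. Then
$$\pi^*\alpha\equiv\big(N_\sigma(\pi^*\alpha)-N_\sigma(f^*Q_0)\big)+f^*Q_0.$$
Let $D$ be the pushforward of the right hand side. By the Negativity lemma, the right hand side equals $\pi^*D$, so it is of the form \eqref{eq:GQ}. Normalising it adds an effective divisor to $Q_0$. The resulting $Q$ is thus pseudoeffective, and Proposition \ref{prop:descent} applies. On the model it provides,
$$f^*M\leq P_\sigma(\pi^*\alpha)\equiv P_\sigma(f^*Q_0)\leq P_\sigma(f^*Q)\leq f^*M.$$
Therefore $\pi^*\alpha\equiv P+N$, where $P:=f^*M$ is semiample and $N:=N_\sigma(\pi^*\alpha)$.

\medskip\emph{Step 2.} We construct the model.

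Let $h\colon Y\to Z_0$ be the fibration defined by $P$. Choose $k$ such that $kP$ is the pullback of a combination of ample Cartier divisors on $Z_0$ with coefficients $>2n$. By the bound on lengths of extremal rays, every MMP for a klt adjoint divisor plus $kP$ is an MMP over $Z_0$.

For $t>0$ take a boundary $\Delta^t$ in $\{T\}+tA$ with $a(E,X,\Delta^t)\geq\varepsilon a(E)$ for all $E$, with $\varepsilon$ independent of $t$, as in Lemma \ref{lem:div}. Let $\mu\colon Y_t\to Y$ be such that $\pi\circ\mu$ is a log resolution of $(X,\Delta^t)$. Let $\Delta_t$ be the strict transform of $\Delta^t$ plus $1-\frac\varepsilon2$ times the reduced exceptional divisor. Then $(Y_t,\Delta_t)$ is klt, and
\begin{equation}\label{eq:last}
K_{Y_t}+\Delta_t+k\mu^*P\equiv\mu^*\big((k+1)P+N+t\pi^*A\big)+E_t,
\end{equation}
where $E_t$ is exceptional over $X$ and has coefficient at least $\frac\varepsilon2a(E)$ along each exceptional divisor $E$. By (P2) there is $\eta>0$, independent of $t$, such that $E_t-\eta\mu^*\Exc(\pi)$ is effective and contains every $\mu$-exceptional divisor.

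The negative part of $(k+1)P+N+\eta\Exc(\pi)$ is $N+\eta\Exc(\pi)$. For small $t$, all its components remain in the negative part after adding $t\pi^*A$. Adding more of these components, or $\mu$-exceptional divisors, does not change the positive part. So the negative part of the big divisor \eqref{eq:last} contains $\mu^*N$ and $E_t$ in its support.

By \cite{BCHM}, an MMP for \eqref{eq:last} ends with a $\Q$-factorial variety $X'$ over $Z_0$ on which these components are contracted. Thus $X\dashrightarrow X'$ is a birational contraction. The pushforward of $\alpha$ is pulled back from an ample class on $Z_0$, and $E_\alpha$ is the pullback of $N\geq0$. This is a good minimal model of $\alpha$.
\end{proof}

\begin{thebibliography}{LMPTX}
\bibitem[AI20]{AI20} F.~Ambro and A.~Ito, \emph{Successive minima of line bundles}, Adv. Math. 365 (2020).
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
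\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u aun and Th.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem[BFJ08]{BFJ08} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. RIMS 44 (2008).
\bibitem[BFJ09]{BFJ09} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).
\bibitem[Bou04]{Bou04} S.~Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'ENS 37 (2004).
\bibitem[BP08]{BP08} B.~Berndtsson and M.~P\u aun, \emph{Bergman kernels and the pseudoeffectivity of relative canonical bundles}, Duke Math. J. 145 (2008).
\bibitem[Bru10]{Bru10} M.~Brunella, \emph{On K\"ahler surfaces with semipositive Ricci curvature}, Riv. Math. Univ. Parma 1 (2010).
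\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).
\bibitem[CP26]{CP26} J.~Cao and M.~P\u aun, \emph{Human variations on AI mathematics}, arXiv:2611.03225.
\bibitem[Dem82]{Dem82} J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'ENS 15 (1982).
\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992).
\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.
\bibitem[DPS94]{DPS94} J.-P.~Demailly, Th.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).
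\bibitem[DPS01]{DPS01} J.-P.~Demailly, Th.~Peternell and M.~Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. 12 (2001).
\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).
\bibitem[Ext26]{Ext26} \emph{Pluricanonical extension for K\"ahler divisorial log terminal pair}, arXiv:2612.35096.
\bibitem[FM00]{FM00} O.~Fujino and S.~Mori, \emph{A canonical bundle formula}, J. Differential Geom. 56 (2000).
\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and Th.~Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016).
\bibitem[GL13]{GL13} Y.~Gongyo and B.~Lehmann, \emph{Reduction maps and minimal model theory}, Compos. Math. 149 (2013).
\bibitem[GM17]{GM17} Y.~Gongyo and S.~Matsumura, \emph{Versions of injectivity and extension theorems}, Ann. Sci. \'ENS 50 (2017).
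\bibitem[GZ15]{GZ15} Q.~Guan and X.~Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015).
\bibitem[HK03]{HK03} J.-M.~Hwang and J.~Keum, \emph{Seshadri-exceptional foliations}, Math. Ann. 325 (2003).
\bibitem[HPS18]{HPS18} C.~Hacon, M.~Popa and C.~Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u aun}, Contemp. Math. 712 (2018).
\bibitem[HQZ25]{HQZ} J.~Han, L.~Qi and Z.~Zhuang, \emph{Boundedness in general type MMP}, preprint, 2025.
\bibitem[Laz24]{Laz24} V.~Lazi\'c, \emph{Metrics with minimal singularities and the Abundance conjecture}, arXiv:2406.18233.
\bibitem[Leh15]{Leh15} B.~Lehmann, \emph{Numerical triviality and pullbacks}, J. Pure Appl. Algebra 219 (2015), arXiv:1109.4382.
\bibitem[LMPTX]{LMPTX} V.~Lazi\'c, S.~Matsumura, Th.~Peternell, N.~Tsakanikas and Z.~Xie, \emph{The Nonvanishing problem for varieties with nef anticanonical bundle}, arXiv:2202.13814.
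\bibitem[LP18]{LP18} V.~Lazi\'c and Th.~Peternell, \emph{Abundance for varieties with many differential forms}, \'Epijournal G\'eom. Alg\'ebrique 2 (2018).
\bibitem[Nak04]{Nak04} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.
\bibitem[OAIa]{OAIa} OpenAI, \emph{Minimal metrics and interior injectivity for nef adjoints}, preprint, September 2026, github.com/openai/math.
\bibitem[OAIb]{OAIb} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026, ibid.
\bibitem[OAIc]{OAIc} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, October 2026, ibid.
\bibitem[Ogu14]{Ogu14} K.~Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. 23 (2014).
\bibitem[PT18]{PT18} M.~P\u aun and S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27 (2018).
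\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).
\end{thebibliography}

\end{document}
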